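\documentclass[aip,amsmath,amssymb,reprint,onecolumn,cha]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title{A proof of extensive chaos in ring and random networks of Kuramoto oscillator populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that sparse networks of heterogeneous Kuramoto-Sakaguchi populations are extensively chaotic when their homogeneous state is transversally unstable. Here we prove that the Ott-Antonsen equations of such networks have topological entropy proportional to the number of populations $N$. As a consequence, they have an ergodic invariant measure whose Kolmogorov-Sinai entropy, number of positive Lyapunov exponents, and Kaplan-Yorke dimension are all of order $N$. The result holds for all but finitely many phase shifts in $(0,\pi/2)$, every coupling strength above the synchronization threshold, and every sufficiently weak coupling between populations. It applies to rings and Erd\H{o}s-R\'enyi networks, and also to periodic lattices and random regular graphs. The chaotic solutions are built from cells of five coherent populations in an almost incoherent background. They exist even when the homogeneous state is linearly stable. The proof is fully analytical. It establishes extensive chaos within the global attractor, but does not show that typical initial conditions reach it.
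\end{abstract}
\maketitle

\begin{quotation}
A large system is extensively chaotic if doubling its size doubles its dynamical complexity. This property is often measured and seldom proved. We prove it for a standard model of interacting oscillator populations, in which an isolated population can do no more than settle on a steady rotation. Two synchronized populations separated by desynchronized ones interact with a phase shift that depends on their distance. By choosing the distances, five populations can be made to oscillate chaotically together. A large sparse network has room for a number of such groups proportional to its size, and each group can follow its own arbitrary sequence of short and long oscillations.
\end{quotation}

\section{Introduction}

The Ott-Antonsen ansatz~\cite{ott} reduces an infinite population of Kuramoto-Sakaguchi oscillators to one equation for its order parameter. Small networks of these equations already support irregular collective motion. Chaos has been found numerically for two~\cite{laing12,bick} and three~\cite{lee} populations, and for non-locally coupled rings, where it disappears as the ring grows~\cite{laing23}.

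Floriach, Garcia-Ojalvo, and Clusella~\cite{floriach} studied large sparse networks. They derived the dispersion relation of the homogeneous state, and computed Lyapunov spectra inside its instability region for rings and Erd\H{o}s-R\'enyi networks of up to $1024$ populations. At three parameter points, they found that dimension and entropy grow linearly with the system size. This is the signature of extensive chaos~\cite{ruelle82}. High-dimensional chaos has since been reported in sparse networks of related firing rate models~\cite{firing}. To our knowledge, the evidence for extensivity in these systems is entirely numerical.

Proofs of space-time chaos are available in other settings. Bunimovich and Sinai~\cite{bunimovich} treated weakly coupled maps, each of which is already chaotic. Mielke and Zelik~\cite{mielke} treated a Swift-Hohenberg equation with a designed forcing. The closest rigorous work is that of Turaev and Zelik~\cite{turaev}. They proved positive space-time entropy for a quintic Ginzburg-Landau equation with broken phase symmetry, on an open set of parameters, by arranging chaotic soliton pairs on a grid. None of these results covers the population model, whose units are identical, phase symmetric, unforced, and not chaotic.

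In this paper we prove extensivity for the model of Ref.~\onlinecite{floriach}, on both of its topologies and on several others. We need the coupling between populations to be weak, but the phase shift and the overall coupling strength require no tuning. In particular, no transverse instability is needed.

The plan of assembling distant chaotic structures comes from Refs.~\onlinecite{mielke,turaev}. Our localized states are continued from the uncoupled limit, as in the theory of discrete breathers~\cite{mackay,sepulchre}, where interactions across unexcited sites are also known~\cite{pelinovsky}. We use the integrability of star networks of phase oscillators~\cite{watanabe,vlasov}, and Lin's idea of closing the jumps of a piecewise orbit with Melnikov integrals~\cite{lin}. The new ingredients are the use of distance to select an effective phase shift, a five-oscillator cell whose Melnikov amplitude never vanishes, and estimates that allow all cells to be steered at once on an otherwise arbitrary graph.

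\section{A network of oscillator populations and its entropy}

Consider a simple undirected graph with $N$ nodes, adjacency matrix $(a_{\sigma\kappa})$, and degrees $d_\sigma$. Let $P_{\sigma\kappa}=a_{\sigma\kappa}/d_\sigma$, with $P_{\sigma\sigma}=1$ at isolated nodes. The order parameters of the populations obey~\cite{floriach}
\begin{equation}\label{eq:oa}
\dot Z_\sigma=(-\Delta+i\overline\omega)Z_\sigma+\frac K2\sum_{\kappa=1}^N c_{\sigma\kappa}\left(Z_\kappa e^{-i\alpha}-Z_\sigma^2Z_\kappa^*e^{i\alpha}\right),\qquad (c_{\sigma\kappa})=\mu I+(1-\mu)P .
\end{equation}
Here $\Delta>0$ is the width of the frequency distribution, $K$ the coupling strength, $\alpha\in(0,\pi/2)$ the phase shift, and $\mu\in(0,1)$ the fraction of the coupling that is internal to each population. Negative $\alpha$ is equivalent by complex conjugation. An isolated population synchronizes for $K>K_c=2\Delta/\cos\alpha$.

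The polydisc $\{|Z_\sigma|\le1\}$ is forward invariant. We write $\mathcal A$ for its global attractor, i.e., the intersection of its forward images. The flow has the same topological entropy $\htop$ on $\mathcal A$ and on the polydisc. Throughout, $\|\cdot\|$ is the maximum norm.

For $K>K_c$ let
\begin{equation}
\rho_0=1-K_c/K,\qquad \beta_l=\arg(\rho_0+e^{2i\alpha})+2(l-1)\alpha .
\end{equation}
We call $(\alpha,K)$ \emph{admissible} if there is an integer $l\ge2$ with
\begin{equation}\label{eq:adm}
0<|\cos\beta_l|<\tfrac12 ,
\end{equation}
and we then fix one such $l$. This condition excludes very little. Appendix~\ref{app:adm} shows that \emph{every} pair with $K>K_c$ is admissible, apart from finitely many points and the half-line $\alpha=\pi/4$, $\rho_0\ge1/\sqrt3$. For example, the values $\alpha=1.2$, $K=7$, $\Delta=1$ used in Ref.~\onlinecite{floriach} are admissible with $l=2$.

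\begin{theorem}\label{th:main}
Let $(\alpha,K)$ be admissible, and fix one of the following families of networks:
\begin{itemize}
\item rings with nearest-neighbor coupling or any fixed coupling range, or periodic cubic lattices of fixed dimension;
\item Erd\H{o}s-R\'enyi graphs of fixed mean degree $\overline d>0$, or their giant components if $\overline d>1$;
\item random regular graphs of fixed degree at least $3$.
\end{itemize}
There is $\mu_0<1$, independent of $N$, such that for every $\mu\in(\mu_0,1)$ there is $c>0$ with the following properties for all large $N$ (with probability tending to one, for the random graphs):
\begin{enumerate}
\item[(i)] $cN\le\htop\le4KN$.
\item[(ii)] The upper box dimension of $\mathcal A$ lies between $cN$ and $2N$.
\item[(iii)] There is an ergodic invariant measure on $\mathcal A$ with Kolmogorov-Sinai entropy $h_{\rm KS}\ge cN$, at least $cN$ positive Lyapunov exponents, and Kaplan-Yorke dimension $\mathcal D_{\rm KY}\ge cN$.
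\end{enumerate}
\end{theorem}

The threshold $K_c$ cannot be lowered. Indeed, Eq.~\eqref{eq:oa} gives $\frac{d}{dt}\|Z\|\le[-\Delta+\frac K2(\mu\cos\alpha+1-\mu)]\|Z\|$, so all solutions decay when $K<K_c$ and $\mu$ is close to $1$.

The theorem also reaches well beyond the region of transverse instability. By the dispersion relation of Ref.~\onlinecite{floriach}, the two growth rates of the coherent homogeneous state along a mode with structural eigenvalue $\Lambda<1$ have sum $2\Delta+K(\Lambda-2)\cos\alpha<0$. Their product is
\begin{equation}
\Delta^2(1-\Lambda)\left[v^2-\Lambda v(1+\tan^2\alpha)+\tan^2\alpha\right],\qquad v=\frac{K\cos\alpha}{\Delta}-1>1 .
\end{equation}
The bracket exceeds $(v-1)(v-\tan^2\alpha)$. Hence, for $K>K_c$ with $K\ge\Delta/\cos^3\alpha$, the homogeneous state is linearly stable on every connected graph. This includes all $K>K_c$ when $\alpha<\pi/4$. In that region, the chaos of Theorem~\ref{th:main} coexists with stable synchrony.

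\section{Analysis of localized states and their interactions}

We first rescale the model. Let
\begin{equation}
\rho=1-\frac{K_c}{\mu K},\qquad \eps=\frac{1-\mu}{\mu\rho},
\end{equation}
so that $\rho\to\rho_0\in(0,1)$ and $\eps\to0$ as $\mu\to1$. Put $Z=\sqrt\rho\,W$ and multiply time by $K\mu\rho/2$. In a suitable rotating frame, Eq.~\eqref{eq:oa} becomes
\begin{equation}\label{eq:W}
\dot W_\sigma=F_\sigma(W):=e^{i\alpha}(1-|W_\sigma|^2)W_\sigma+\eps\left[e^{-i\alpha}(PW)_\sigma-\rho e^{i\alpha}W_\sigma^2(PW)_\sigma^*\right].
\end{equation}
At $\eps=0$ each population can be coherent ($|W_\sigma|=1$) or incoherent ($W_\sigma=0$). We place the coherent ones as follows.

Let $B_j$ be the subgraph induced by the nodes within distance $l$ of node $j$. A \emph{packing of $m$ cells} with degree bound $D$ is a set $S$ of $5m$ nodes, split into $m$ cells with nodes labelled $1,\dots,5$, such that:
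\begin{enumerate}
\item[(a)] In each cell, the pairs $\{1,2\}$, $\{2,3\}$, $\{4,5\}$ are at distance $l$, the pair $\{3,4\}$ is at distance $l+1$, and all other pairs are at distance at least $l+2$.
\item[(b)] Nodes of different cells are at distance at least $2l+2$.
\item[(c)] All nodes in the balls $B_j$, $j\in S$, have degree at most $D$.
\item[(d)] For any two ordered pairs $(j,k)$ and $(j',k')$ of nodes of $S$ at distance $l$, some isomorphism $B_k\to B_{k'}$ preserves the degrees $d_\sigma$ and maps $(j,k)$ to $(j',k')$.
\end{enumerate}
Nothing is assumed about the rest of the graph.

From now on, all constants depend only on $\alpha,K,\Delta,l,D$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\mu\to1$ and are uniform in the graph, in $N$, and in the length of the time interval considered. We write $f\asymp g$ when $f/g$ lies between two positive constants.

\begin{lemma}\label{lem:Q}
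Let $q=-e^{-2i\alpha}$. For small $\eps$ there are real numbers $\Omega=O(\eps^2)$ and $Q_*=1+O(\eps^2)$, and for each $j\in S$ a vector $Q^j$ supported on $B_j$, such that $Q^j_j=Q_*$ and
\begin{equation}\label{eq:tail}
F_\sigma(Q^j)=i\Omega Q^j_\sigma,\qquad Q^j_\sigma=(q\eps)^n(P^n)_{\sigma j}\,(1+O(\eps))\qquad\text{for } n=\dist(\sigma,j)\le l .
\end{equation}
\end{lemma}

\begin{proof}
Regard the equations on $B_j$ as a system for $Q_*,\Omega\in\mathbb R$ and $Q_\sigma\in\mathbb C$, $\sigma\ne j$. At $\eps=0$ it has the solution $Q_*=1$, $\Omega=0$, $Q_\sigma=0$. The linearization is $-2e^{i\alpha}\delta Q_*-i\,\delta\Omega$ at node $j$ and $e^{i\alpha}\delta Q_\sigma$ elsewhere. It is invertible because $\cos\alpha\neq0$. The implicit function theorem gives a unique nearby solution, with $Q_\sigma=O(\eps)$. The equation at $j$ then gives $Q_*-1,\Omega=O(\eps^2)$. By (d) and uniqueness, these two numbers do not depend on $j$.

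For $\sigma\ne j$ the equation reads $Q_\sigma=q\eps(1+O(\eps^2))(PQ)_\sigma$. So the maximum of $|Q_\sigma|$ over distances at least $n$ is at most $2\eps$ times its maximum over distances at least $n-1$, and is therefore $O(\eps^n)$. Induction on $n$ in the same equation gives the leading term, whose coefficient $(P^n)_{\sigma j}$ is at least $D^{-n}$.
\end{proof}

We pass to the frame rotating at frequency $\Omega$, and from now on write $F(W)$ for $F(W)-i\Omega W$. For distinct $j,k\in S$, let $h_{jk}=(PQ^k)_j$ be the field of state $k$ at node $j$. It vanishes at distances $l+2$ or more, and by Eq.~\eqref{eq:tail}
\begin{equation}\label{eq:h}
h_{jk}=(q\eps)^{n-1}(P^n)_{jk}\,(1+O(\eps))\qquad\text{for } n=\dist(j,k)\in\{l,l+1\}.
\end{equation}
By (d), all ordered pairs at distance $l$ have exactly the same $h_{jk}$.

We now introduce real variables $\theta_j,r_j$ and complex variables $y_\sigma$ through
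\begin{equation}\label{eq:coord}
W_j=Q_*\exp(e^{i\alpha}r_j+i\theta_j)\quad(j\in S),\qquad W_\sigma=V_\sigma+y_\sigma\quad(\sigma\notin S),\qquad V=\sum_{j\in S}e^{i\theta_j}Q^j .
\end{equation}

\begin{lemma}\label{lem:red}
In the region $\|r\|\le\eps^{l-1/4}$, $\|y\|\le\eps^{l+1/2}$, the network equations take the form
\begin{align}
\dot\theta_j&=\frac{\eps}{\cos\alpha}\sum_{k\ne j}\Imag\left[(\rho+e^{-2i\alpha})h_{jk}e^{i(\theta_k-\theta_j)}\right]+O(\eps^{l+3/2}),\label{eq:theta}\\
\dot r_j&=-2\cos(\alpha)\,r_j+O(\eps^l),\label{eq:r}\\
\dot y_\sigma&=e^{i\alpha}y_\sigma+O(\eps^{l+3/4}),\label{eq:y}
\end{align}
where the remainders are continuous functions of $(\theta,r,y)$.
\end{lemma}

\begin{proof}
Let $j\in S$ and $X_j=\sum_{k\neq j}h_{jk}e^{i(\theta_k-\theta_j)}=O(\eps^{l-1})$. No neighbor of $j$ is in $S$, so
$(PW)_j=e^{i\theta_j}[(PQ^j)_j+X_j]+O(\|y\|)$, where $(PQ^j)_j=O(\eps)$. Subtracting $F_j(Q^j)/Q_*=0$ from $F_j(W)/W_j$ gives
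\begin{equation}
e^{i\alpha}\dot r_j+i\dot\theta_j=e^{i\alpha}Q_*^2\left(1-e^{2r_j\cos\alpha}\right)+\eps\left(e^{-i\alpha}X_j-\rho e^{i\alpha}X_j^*\right)+O\left(\eps^2\|r\|+\eps\|y\|+\eps^{l+2}\right).
\end{equation}
The real part yields Eq.~\eqref{eq:r}. Multiplying by $e^{-i\alpha}$ and taking the imaginary part yields Eq.~\eqref{eq:theta}.

Now let $\sigma\notin S$. We claim that $F_\sigma(V)=O(\eps^{l+1})$. If $\sigma$ lies in no ball $B_j$, then $V_\sigma=0$ and $V=O(\eps^l)$ at its neighbors. The claim follows, whatever the degree of $\sigma$, because the rows of $P$ sum to one.

Otherwise, by (b), only one cell contributes to $V$ at $\sigma$ and its neighbors. Each of its five terms $F_\sigma(e^{i\theta_j}Q^j)$ is zero or $O(\eps^{l+1})$. What remains are the cubic cross terms. Each has three factors of the form $Q^j_\sigma$ or $\eps(PQ^j)_\sigma$, up to phases and conjugation, and such a factor is $O(\eps^{\dist(\sigma,j)})$. Two of the factors carry different labels $j\ne k$, so their product is $O(\eps^l)$ by the triangle inequality. The third factor is $O(\eps)$. This proves the claim.

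Finally, $W_\sigma,V_\sigma=O(\eps)$ and $\|W-V\|=O(\eps^{l-1/4})$, so $F_\sigma(W)-F_\sigma(V)=e^{i\alpha}y_\sigma+O(\eps^{l+3/4})$. Since $\dot\theta_j=O(\eps^l)$, we also have $\dot V_\sigma=O(\eps^{l+1})$. Equation~\eqref{eq:y} follows.
\end{proof}

\section{The five-population cell}

Consider one cell, and define $J,\eta>0$ and angles $\beta,\beta'$ by
\begin{equation}
Je^{-i\beta}=\frac{\eps(\rho+e^{-2i\alpha})}{\cos\alpha}h_{12},\qquad 2\eta Je^{-i\beta'}=\frac{\eps(\rho+e^{-2i\alpha})}{\cos\alpha}h_{34}.
\end{equation}
Equation~\eqref{eq:h} shows that $J\asymp\eps^l$, $\eta\asymp\eps$, and $\beta\to\beta_l$ modulo $\pi$. Each incoherent population between two coherent ones thus adds $2\alpha+\pi$ to their effective phase shift. By Eq.~\eqref{eq:adm}, $|\cos\beta|$ stays in a compact subset of $(0,1/2)$.

We multiply time by $J$ and denote derivatives in this slow time $t$ by a prime. Equation~\eqref{eq:theta} becomes
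\begin{equation}\label{eq:cell}
\begin{aligned}
\theta_1'&=\sin(\theta_2-\theta_1-\beta)+e_1,\\
\theta_2'&=\sin(\theta_1-\theta_2-\beta)+\sin(\theta_3-\theta_2-\beta)+e_2,\\
\theta_3'&=\sin(\theta_2-\theta_3-\beta)-2\eta\sin\xi+e_3,\qquad \xi=\theta_3-\theta_4+\beta',\\
\theta_4'&=\sin(\theta_5-\theta_4-\beta)+e_4,\\
\theta_5'&=\sin(\theta_4-\theta_5-\beta)+e_5,
\end{aligned}
\end{equation}
where, for a constant $C_0$,
\begin{equation}\label{eq:e}
|e_1|,|e_2|,|e_3|\le C_0\eta^{3/2},\qquad |e_4|,|e_5|\le C_0\eta .
\end{equation}
The action of population 3 on population 4 is included in $e_4$. In this section we let the $e_j(t)$ be \emph{arbitrary} measurable functions obeying Eq.~\eqref{eq:e}. The conclusions will then hold whatever the rest of the network does.

Populations 4 and 5 act as a clock. Their phase difference $\vartheta=\theta_5-\theta_4$ obeys $\vartheta'=-2\cos\beta\sin\vartheta+O(\eta)$. We start it at the value $\vartheta_0\in\{0,\pi\}$ with $\cos\vartheta_0\cos\beta>0$. Then $\vartheta=\vartheta_0+O(\eta)$ for all $t\ge0$, and
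\begin{equation}
\theta_4'=-\omega+O(\eta),\qquad \omega=\cos\vartheta_0\sin\beta,\qquad \tfrac{\sqrt3}{2}<|\omega|<1 .
\end{equation}

For populations 1, 2, and 3, write
\begin{equation}
1+2e^{2i\beta}=be^{i\psi},\quad b>0,\qquad e^{i\psi}=-a+is,\qquad p=b/a .
\end{equation}
Then $ab=1-4\cos^2\beta$, $bs=2\sin2\beta$, and $b^2=1+8\cos^2\beta$. Admissibility therefore gives
\begin{equation}
a>0,\qquad s\ne0,\qquad p>1 ,
\end{equation}
with margins that are uniform as $\mu\to1$. Put $\overline\theta=(\theta_1+\theta_3)/2$, $u=(\theta_3-\theta_1)/2$, and $w=\theta_2-\overline\theta-\beta+\psi$. The addition formulas turn Eq.~\eqref{eq:cell} into
\begin{equation}
\begin{aligned}
u'&=\sin u\,(a\cos w-s\sin w)+O(\eta),\\
w'&=-b\cos u\sin w+\eta\sin\xi+O(\eta^{3/2}),\\
\overline\theta{}'&=-\cos u\,(a\sin w+s\cos w)+O(\eta).
\end{aligned}
\end{equation}
At $\eta=0$ the points $(u,w)\in\pi\mathbb Z^2$ are saddles, joined by a square grid of heteroclinic orbits. We will construct solutions that climb this grid inside the strip $0<u<\pi$.

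On the strip, set $u=\pi/2+\gd x$, where $\gd x=\arcsin(\tanh x)$. Thus $\sin u=\sech x$ and $\cos u=-\tanh x$. Define a phase $\varphi$ by
\begin{equation}\label{eq:xi}
\xi=\varphi+(-1)^n\gd x+\frac sa\ln\cosh x+\frac{w}{ab},
\end{equation}
with $n=0$ for the moment. Then $(x,w,\varphi,\theta_4,\theta_5)$ are coordinates for the cell. Using $a^2+s^2=1$, we find
\begin{equation}\label{eq:xw}
\begin{aligned}
x'&=a\cos w-s\sin w+O(\eta\cosh x),\\
w'&=b\tanh x\sin w+\eta\sin\xi+O(\eta^{3/2}),\\
\varphi'&=\omega+O(\eta\cosh x).
\end{aligned}
\end{equation}
The substitution $(x,w,\varphi)\mapsto(-x,\,w-\pi,\,\varphi+\pi/(ab))$ preserves Eq.~\eqref{eq:xw}, and replaces $n$ by $n+1$ in Eq.~\eqref{eq:xi}. We call the coordinates obtained after $n$ substitutions \emph{chart $n$}.

In chart $n$, the unperturbed heteroclinic orbit is $w=0$, $x=at$. Let $M_n^-(\varphi)$ and $M_n^+(\varphi)$ be the integrals over $t<0$ and $t>0$, respectively, of
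\begin{equation}\label{eq:integrand}
\sech^p(at)\,\sin\left(\varphi+\omega t+(-1)^n\gd(at)+\frac sa\ln\cosh(at)\right).
\end{equation}
Their sum is the Melnikov function. The next two lemmas are proved in Appendices~\ref{app:mel} and~\ref{app:pass}.

\begin{lemma}\label{lem:mel}
$M_n^-(\varphi)+M_n^+(\varphi)=A_n\sin(\varphi-\varphi_n^*)$, where $A_n$ and $\varphi_n^*\in[0,2\pi)$ depend on $n$ only through its parity, and $A_n\ge A$ for a constant $A>0$.
\end{lemma}

\begin{lemma}\label{lem:pass}
Fix $0<z_-<z_+$. Suppose that at time $t_n$, in chart $n$,
\begin{equation}\label{eq:start}
x=0,\qquad\varphi=\varphi_n,\qquad w=\eta\left[z-M_n^+(\varphi_n)\right],\qquad z\in[z_-,z_+].
\end{equation}
For small $\eta$, the next zero of $x$ occurs at a time $t_{n+1}=t_n+\tau$, where
\begin{equation}\label{eq:tau}
\tau=\frac2b\ln\frac1{\eta z}+\tau_0+o(1),\qquad \tau_0=2\left(\frac1a+\frac1b\right)\ln2-\frac{s\pi}{ab}.
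\end{equation}
At that time, in chart $n+1$,
\begin{equation}\label{eq:end}
\varphi=\varphi_{n+1}=\varphi_n+\frac{\pi}{ab}+\omega\tau+o(1),\qquad w=\eta\left[-e^{s\pi/a}z+M^-_{n+1}(\varphi_{n+1})+o(1)\right].
\end{equation}
Moreover, $|x'|\ge a/2$ near both zeros, and between them
\begin{equation}\label{eq:pulse}
\sech x(t)=\sech\left(a\min\{t-t_n,\,t_{n+1}-t\}\right)+o(1).
\end{equation}
All errors are uniform in $z$, $\varphi_n$, $n$, and the functions $e_j$.
\end{lemma}

Since $|W_3-W_1|=2\sech x+o(1)$, the cell emits a pulse at each time $t_n$. The parameter $z$ sets the interval to the next pulse. Because $\omega\ne0$, it also sets the phase at which the Melnikov function is next evaluated. This is why the cell has five populations: a single fourth population would give $\omega=0$.

\section{From one cell to extensive chaos}

We now show that all cells can choose between short and long intervals independently.

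\begin{theorem}\label{th:cells}
Let $(\alpha,K)$ be admissible and $D\ge2$. There are $\mu_0<1$ and $c_0>0$ such that, for every $\mu\in(\mu_0,1)$ and every graph containing a packing of $m$ cells with degree bound $D$,
\begin{equation}
\htop\ge c_0\,m\,\frac{(1-\mu)^l}{|\ln(1-\mu)|}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a slow time $T$, and assign to each cell an arbitrary sequence $\chi_0,\chi_1,\ldots\in\{0,1\}$.

\emph{Step 1: orbits with jumps.} Consider one cell. Take any functions $e_j$ obeying Eq.~\eqref{eq:e} and any numbers $\zeta_1,\zeta_2,\ldots\in[-\pi/2,\pi/2]$. Start at $t_0=0$ with $x=0$, $\varphi=\varphi_0^*$, $\theta_4=0$, and $\theta_5=\vartheta_0$. At the $n$-th zero $t_n$ of $x$, let $\delta_n\in(-\pi,\pi]$ equal $\varphi_n-\varphi_n^*$ modulo $2\pi$, and define $z_n$ by
\begin{equation}\label{eq:rule}
\frac2b\ln\frac1{\eta z_n}+\tau_0=\frac1\omega\left(\zeta_{n+1}-\delta_n+\varphi^*_{n+1}-\varphi_n^*-\frac\pi{ab}\right)+\frac{2\pi}{|\omega|}(L+2\chi_n).
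\end{equation}
Here $L=\lfloor|\omega|\ln(1/\eta)/(\pi b)\rfloor+L_0$ for an integer $L_0$. Then $(2/b)\ln(1/z_n)=2\pi L_0/|\omega|+O(1)$, with the last term independent of $L_0$. We fix $L_0$ so large that all $z_n$ lie in a fixed interval $[z_-,z_+]$ with $z_->0$ and
\begin{equation}\label{eq:small}
(1+e^{s\pi/a})z_+<A/2 .
\end{equation}
At time $t_n$ we reset $w$ to $\eta[z_n-M_n^+(\varphi_n)]$, leaving $x,\varphi,\theta_4,\theta_5$ unchanged. We then follow Eq.~\eqref{eq:cell} until $t_{n+1}$.

By Lemma~\ref{lem:pass} and Eq.~\eqref{eq:rule}, $\delta_{n+1}=\zeta_{n+1}+o(1)$. These errors do not accumulate, because the rule uses the actual value of $\delta_n$. By Eq.~\eqref{eq:end} and Lemma~\ref{lem:mel}, the jump at $t_n$, $n\geq1$, is
\begin{equation}
G_n:=w(t_n^-)-w(t_n^+)=\eta\left[A_n\sin\zeta_n-e^{s\pi/a}z_{n-1}-z_n+o(1)\right].
\end{equation}
Hence, by Eq.~\eqref{eq:small}, for small $\eta$ and regardless of all other choices,
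\begin{equation}\label{eq:sign}
G_n>0\ \text{ if }\zeta_n=\pi/2,\qquad G_n<0\ \text{ if }\zeta_n=-\pi/2 .
\end{equation}
All intervals $t_{n+1}-t_n$, in all cells, lie in a range $[\tau_-,\tau_+]$ with $\tau_\pm=(2/b)\ln(1/\eps)+O(1)$. Choose $n_*>T/\tau_-$, and set $\zeta_n=0$ for $n>n_*$ and $e_j=0$ for $t>T$.

\emph{Step 2: a solution of the whole network.} Replace the remainders in Eqs.~\eqref{eq:cell}, \eqref{eq:r}, and \eqref{eq:y}, at all nodes, by unknown measurable functions on $[0,T]$ that obey the same bounds. Call this collection $e$, and let $\zeta$ collect $\zeta_1,\dots,\zeta_{n_*}$ for all cells. With the weak-$*$ topology of $L^\infty$ for $e$, the pairs $(e,\zeta)$ form a compact, convex, metrizable set $\mathcal K$.

Given $(e,\zeta)\in\mathcal K$, construct $\theta$ by Step 1. Solve Eq.~\eqref{eq:r} forward from $r=0$ at the initial time, and Eq.~\eqref{eq:y} backward from $y=0$ at the final time. Since $\cos\alpha>0$, we get $\|r\|=O(\eps^l)$ and $\|y\|=O(\eps^{l+3/4})$, uniformly in $T$ and $N$. So $(\theta,r,y)$ stays in the region of Lemma~\ref{lem:red}. Let $\tilde e$ be the true remainders evaluated along $(\theta,r,y)$, and let $\tilde\zeta_n$ be the point of $[-\pi/2,\pi/2]$ nearest to $\zeta_n-G_n$. This defines a map $(e,\zeta)\mapsto(\tilde e,\tilde\zeta)$ of $\mathcal K$ into itself.

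The map is continuous. Weak-$*$ convergence of $e$ gives uniform convergence of its time integrals. By Gronwall's inequality, $r$, $y$, and the solutions of Eq.~\eqref{eq:cell} with convergent initial data then converge uniformly. The zeros of $x$ are transversal and $\delta_n$ stays away from $\pm\pi$. By induction on $n$, the quantities $t_n$, $\varphi_n$, $z_n$, and $G_n$ therefore converge, and $\theta(t)$ converges except at finitely many times. Dominated convergence gives weak-$*$ convergence of $\tilde e$.

By the Schauder-Tychonoff theorem the map has a fixed point. Equation~\eqref{eq:sign} rules out $\zeta_n=\pm\pi/2$ there, so every jump $G_n$ vanishes. Since also $e=\tilde e$, Eq.~\eqref{eq:coord} gives an exact solution of the network equations on $[0,T]$. It lies in the physical polydisc, because $\|Z\|=\sqrt\rho\,(1+o(1))<1$.

\emph{Step 3: counting.} Let $n_T=\lfloor T/\tau_+\rfloor$. Compare two such solutions whose symbols differ, in some cell, at an index $n<n_T$. Let $t_k$ and $\hat t_k$ be their pulse times in that cell. Since $|\zeta_{n+1}-\delta_n|\le\pi+o(1)$, Eqs.~\eqref{eq:tau} and~\eqref{eq:rule} show that their $n$-th intervals differ by at least $(2\pi-o(1))/|\omega|>6$.

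There is thus a first $k\le n+1$ with $|t_k-\hat t_k|>3$, and $t_k\le T$. By minimality, $|t_k-\hat t_k|\le3+\tau_+-\tau_-=O(1)$, so $\hat t_k$ is the pulse time of the second solution nearest to $t_k$. By Eq.~\eqref{eq:pulse}, at time $t_k$ the quantity $|W_3-W_1|$ is $2+o(1)$ for the first solution, and at most $2\sech(3a)+o(1)$ for the second. This quantity does not depend on the rotating frame.

We have obtained $2^{mn_T}$ solutions that are pairwise separated on $[0,T]$ by a distance independent of $T$. Letting $T\to\infty$ and restoring the original time gives
\begin{equation}
\htop\ge\frac{K\mu\rho}{2}\,\frac{J\ln2}{\tau_+}\,m .
\end{equation}
The theorem follows from $J\asymp(1-\mu)^l$ and $\tau_+\asymp|\ln(1-\mu)|$.
\end{proof}

The other measures of complexity follow from standard inequalities. On the polydisc, the coupling term of Eq.~\eqref{eq:oa} has Lipschitz constant at most $2K$ in the maximum norm, and the remaining linear term is contracting. The time-one map is therefore Lipschitz with constant $e^{2K}$, and no Lyapunov exponent exceeds $2K$. The entropy of a map with Lipschitz constant $\mathcal L\ge1$ is at most $\ln\mathcal L$ times the upper box dimension of its phase space~\cite{katok}. Thus
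\begin{equation}
\htop\le2K\,\overline{\dim}_B\,\mathcal A\le4KN .
\end{equation}
By the variational principle~\cite{katok}, some ergodic measure has $h_{\rm KS}\ge\htop/2$. Ruelle's inequality~\cite{ruelle78} bounds $h_{\rm KS}$ by the sum of the positive Lyapunov exponents. If there are $n_+$ of them, then
\begin{equation}
\mathcal D_{\rm KY}\ge n_+\ge\frac{h_{\rm KS}}{2K}\ge\frac{\htop}{4K}.
\end{equation}
To prove Theorem~\ref{th:main}, it only remains to find packings with $m$ proportional to $N$.

\section{Ring and lattice topologies}\label{sec:ring}

On the nearest-neighbor ring, place the $k$-th cell at the nodes
\begin{equation}
(6l+3)k+\{0,\ l,\ 2l,\ 3l+1,\ 4l+1\}.
\end{equation}
This is a packing with $D=2$ and $m=\lfloor N/(6l+3)\rfloor$. Theorem~\ref{th:main} thus holds for every ring with $N\ge6l+3$.

For the other networks we use a local criterion. Let $\mathbb G$ be an infinite regular tree (including the line $\mathbb Z$), or a Cayley graph of $\mathbb Z^d$ with a finite symmetric set of generators. Choose a two-sided geodesic $(v_n)$ in $\mathbb G$. In the Cayley graph, take $v_n=ng$, where the generator $g$ maximizes a nonzero linear functional among the generators. The nodes $v_{-2l},v_{-l},v_0,v_{l+1},v_{2l+1}$ satisfy (a). They also satisfy (d): the tree is distance transitive, and the Cayley graph is invariant under translations and $v\mapsto-v$.

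Call a node of a finite graph \emph{good} if its ball of radius $6l+4$ is isomorphic, as a rooted graph, to that of $v_0$ in $\mathbb G$. Let $n_{\mathbb G}$ be the number of nodes in this ball. Repeatedly select a good node and discard all nodes in its ball. From $N_g$ good nodes we select at least $N_g/n_{\mathbb G}$, at mutual distances greater than $6l+4$. Copying the five nodes above around each selected node gives a packing, with $D$ the degree of $\mathbb G$ and
\begin{equation}\label{eq:good}
m\ge N_g/n_{\mathbb G}.
\end{equation}
In a large ring of fixed coupling range, or a large periodic lattice, every node is good. This proves the first case of Theorem~\ref{th:main}.

\section{Erd\H{o}s-R\'enyi and random regular networks}

We use the local limits of sparse random graphs~\cite{hofstad}. In an Erd\H{o}s-R\'enyi graph of mean degree $\overline d$, the fraction of nodes whose ball of a given radius has a given shape converges in probability. The limit is the probability of that shape in a Galton-Watson tree with Poisson($\overline d$) offspring. For $\overline d>1$, if only nodes of the giant component are counted, the limit is the probability that the tree has that shape and is infinite.

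Take $\mathbb G=\mathbb Z$. With positive probability, the root of the tree has two children, and every node in generations $1,\dots,6l+3$ has exactly one. For $\overline d>1$, the tree is then still infinite with positive probability. So a positive fraction of the nodes are good, both in the whole graph and in its giant component, and Eq.~\eqref{eq:good} applies with $D=2$. The unbounded degrees elsewhere in the graph cause no difficulty, since Theorem~\ref{th:cells} restricts the degrees only inside the balls $B_j$.

A random regular graph converges locally to the regular tree, so all but a vanishing fraction of its nodes are good. This completes the proof of Theorem~\ref{th:main}.

\section{Conclusions}

Extensive chaos in networks of Kuramoto-Sakaguchi populations had been inferred from simulations at a few parameter values~\cite{floriach}. We have proved that the topological entropy is of order $N$ for almost all phase shifts and supercritical coupling strengths, provided that the populations are weakly coupled to each other. The same order holds for the dimension of the global attractor, and for the entropy and number of positive exponents of an ergodic measure. The only structural requirement is a positive density of one finite pattern in the graph. Neither the spectrum of the connectivity matrix nor the stability of the homogeneous state enters the proof.

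The result has two limitations. First, $\mu_0$ is not explicit, so we do not claim to cover the values $\mu=0.5$ and $0.9$ simulated in Ref.~\onlinecite{floriach}. Second, our solutions contain almost incoherent populations, which are unstable. We have therefore not shown that the measure in Theorem~\ref{th:main} describes typical initial conditions. Proving that the attracting regimes seen in simulations are extensive remains an open problem. We also leave open the parameters that fail condition~\eqref{eq:adm}, for which a different cell would be needed.

\appendix

\section{Admissible parameters}\label{app:adm}

Let $n\in\{2,3,\dots,\infty\}$ be the order of $2\alpha$ in $\mathbb R/\pi\mathbb Z$. Modulo $\pi$, the angles $\beta_l$ with $l\ge2$ are dense if $n=\infty$. Otherwise they form $n$ equally spaced points, one of which is $\beta_1$. Condition~\eqref{eq:adm} asks for one of these angles in $(\pi/3,\pi/2)\cup(\pi/2,2\pi/3)$.
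\begin{itemize}
\item If $n\ge7$, the gaps are shorter than $\pi/6$, so every $K>K_c$ is admissible.
\item If $3\le n\le6$, which happens for ten values of $\alpha$, one of the points lies in $[\pi/3,2\pi/3]$. The condition can fail only if this point is $\pi/3$, $\pi/2$, or $2\pi/3$. Since $\beta_1\in(\alpha,2\alpha)$ is strictly decreasing in $K$, this excludes finitely many $K$.
\item If $n=2$, then $\alpha=\pi/4$. The points are $\beta_1=\arg(\rho_0+i)\in(\pi/4,\pi/2)$ and $\beta_1+\pi/2$. The condition holds exactly when $\beta_1>\pi/3$, i.e., when $\rho_0<1/\sqrt3$.
\end{itemize}

\section{The Melnikov integral}\label{app:mel}

Here we prove Lemma~\ref{lem:mel}. Put $\nu=p-is/a$ and $k=\omega/a$. Since $e^{\pm i\gd x}=\sech x\pm i\tanh x$, we have $M_n^-+M_n^+=a^{-1}\Imag(e^{i\varphi}H_\pm)$, where $\pm=(-1)^n$ and
\begin{equation}
H_\pm=\int_{-\infty}^\infty\sech^\nu x\,(\sech x\pm i\tanh x)\,e^{ikx}\,dx=I(\nu+1)\mp\frac k\nu I(\nu).
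\end{equation}
The second equality is an integration by parts, and $I$ is the Euler beta integral
\begin{equation}
I(\nu)=\int_{-\infty}^\infty\sech^\nu x\,e^{ikx}\,dx=\frac{2^{\nu-1}\Gamma(v_+)\Gamma(v_-)}{\Gamma(\nu)}\ne0,\qquad v_\pm=\frac{\nu\pm ik}2 .
\end{equation}
With $g(v)=\Gamma(v+\frac12)/\Gamma(v)$, it follows that
\begin{equation}
H_\pm=\frac{I(\nu)}\nu\left[2g(v_+)g(v_-)\mp k\right].
\end{equation}
Since $k$ is real, it suffices to show that $g(v_+)g(v_-)$ is not real.

Let $\Theta(y)=\arg g(p/2+iy)$, taken continuous with $\Theta(0)=0$. The integral formula for the digamma function gives $g'(v)/g(v)=\int_0^\infty e^{-vt}(1+e^{-t/2})^{-1}dt$. Hence, for $y\ne0$,
\begin{equation}
\Theta'(y)=\int_0^\infty f(t)\cos(yt)\,dt=\frac1{y^2}\int_0^\infty f''(t)\,[1-\cos(yt)]\,dt,\qquad f(t)=\frac{e^{-(p-1)t/2}}{1+e^{t/2}} .
\end{equation}
As $p>1$, the function $f$ is a product of positive, decreasing, strictly convex functions on $t>0$. So $f''>0$, and $\Theta$ is odd and strictly increasing. Moreover, $\Theta(y)=\int_0^\infty f(t)\,t^{-1}\sin(yt)\,dt$ tends to $\pi f(0)/2=\pi/4$ as $y\to\infty$, by Dirichlet's formula.

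The argument $\Theta(\Imag v_+)+\Theta(\Imag v_-)$ of the product therefore lies in $(-\pi/2,\pi/2)$. It is nonzero, because $\Imag v_++\Imag v_-=-s/a\ne0$. Thus $A_n=|H_\pm|/a>0$. Continuity in $\beta$ gives the uniform bound $A$.\qed

\section{Passage between consecutive pulses}\label{app:pass}

Here we prove Lemma~\ref{lem:pass}, taking $t_n=0$. Fix $\gamma<1$ with $\gamma-1/p$ bounded below by a positive constant. We work under the bounds
\begin{equation}\label{eq:boot}
\cosh x\le\eta^{-\gamma},\qquad t\le(\ln\eta)^2 .
\end{equation}
The estimates below give $\cosh x=O(\eta^{-1/p})$ and $t=O(|\ln\eta|)$ throughout the passage, so by continuity these bounds are never reached. Under Eq.~\eqref{eq:boot}, any term bounded by a positive power of $\eta$ has time integral $o(1)$. In particular, $\varphi(t)=\varphi_n+\omega t+o(1)$ in chart $n$, which gives the first part of Eq.~\eqref{eq:end}.

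The function
\begin{equation}
E=\sech^p x\,\sin w\;e^{-sw/a}
\end{equation}
is a first integral of Eq.~\eqref{eq:xw} at $\eta=0$. For $\eta>0$ and bounded $w$,
\begin{equation}\label{eq:E}
E'=O(\eta^{1-\gamma})\,E+\eta\,\sech^px\;e^{-sw/a}\left(\cos w-\frac sa\sin w\right)\left(\sin\xi+O(\sqrt\eta)\right).
\end{equation}
The first term contributes only an integrating factor $1+o(1)$. We split the passage into three stages.

\emph{(i) Departure.} While $|w|\le\sqrt\eta$, Eq.~\eqref{eq:xw} gives $x'=a+O(\sqrt\eta+\eta^{1-\gamma})$, so $x=at+o(1)$. The second term of Eq.~\eqref{eq:E} is then $\eta$ times the integrand~\eqref{eq:integrand}, up to an error $o(\eta)e^{-bt}$. Integrating from Eq.~\eqref{eq:start}, we obtain
\begin{equation}
E(t)=\eta\left[z+O(e^{-bt})+o(1)\right].
\end{equation}
In this stage $w=(1+o(1))E\cosh^px$. So the stage ends at a time $T_1\to\infty$, with $w=+\sqrt\eta$, $E=\eta(z+o(1))$, and $\cosh^px=(1+o(1))/(z\sqrt\eta)$. Since $pa=b$, its duration is
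\begin{equation}
T_1=\frac{\ln2}a+\frac1b\ln\frac1{z\sqrt\eta}+o(1).
\end{equation}

\emph{(ii) Climb.} Suppose that $\sqrt\eta\le w\le\pi-\sqrt\eta$ and $z/2\le E/\eta\le2z$. By the definition of $E$, $\cosh^px$ lies between constant multiples of $\eta^{-1/2}$ and $\eta^{-1}$. In particular, $x$ stays large and positive. Hence
\begin{equation}
\left(\ln\tan\frac w2\right)'=b+O(\sqrt\eta+\eta^{1/p}),\qquad E'=O(\eta^{2-\gamma}+\eta^{3/2}).
\end{equation}
So $E$ remains $\eta(z+o(1))$, and $w$ increases to $\pi-\sqrt\eta$ in a time
\begin{equation}
T_2=\frac2b\ln\frac2{\sqrt\eta}+o(1).
\end{equation}

\emph{(iii) Arrival.} We change to chart $n+1$, which multiplies $E$ by $-e^{s\pi/a}$. The stage begins with $w=-\sqrt\eta$, $E=-\eta(e^{s\pi/a}z+o(1))$, $x<0$, and $\cosh^px=(1+o(1))/(e^{s\pi/a}z\sqrt\eta)$.

While $|w|\le\eta^{1/3}$ and $x\le0$, we have $x'=a+O(\eta^{1/3}+\eta^{1-\gamma})$. Thus $\cosh x$ decreases and $\int\sech^px\,dt=O(1)$. Equation~\eqref{eq:E} gives $E=O(\eta)$, and therefore $w=O(\eta\cosh^px)=O(\sqrt\eta)$. The bound on $w$ is never reached, and $x$ arrives at zero after a time
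\begin{equation}
T_3=\frac{\ln2}a+\frac1b\ln\frac1{e^{s\pi/a}z\sqrt\eta}+o(1).
\end{equation}

The sum $\tau=T_1+T_2+T_3$ is Eq.~\eqref{eq:tau}. During the last stage, $x=a(t-\tau)+o(1)$ and $\varphi=\varphi_{n+1}+\omega(t-\tau)+o(1)$. By Eq.~\eqref{eq:E}, $E$ therefore changes by $\eta[M^-_{n+1}(\varphi_{n+1})+o(1)]$. Since $w=(1+o(1))E$ at $x=0$, this gives the second part of Eq.~\eqref{eq:end}.

Finally, the bound on $|x'|$ and Eq.~\eqref{eq:pulse} follow from the formulas for $x$ in stages (i) and (iii). In stage (ii), both sides of Eq.~\eqref{eq:pulse} are $o(1)$.\qed

\begin{thebibliography}{99}
\bibitem{ott} E. Ott and T. M. Antonsen, ``Low dimensional behavior of large systems of globally coupled oscillators,'' Chaos \textbf{18}, 037113 (2008).
\bibitem{laing12} C. R. Laing, ``Disorder-induced dynamics in a pair of coupled heterogeneous phase oscillator networks,'' Chaos \textbf{22}, 043104 (2012).
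\bibitem{bick} C. Bick, M. J. Panaggio, and E. A. Martens, ``Chaos in Kuramoto oscillator networks,'' Chaos \textbf{28}, 071102 (2018).
\bibitem{lee} S. Lee and K. Krischer, ``Chaotic chimera attractors in a triangular network of identical oscillators,'' Phys. Rev. E \textbf{107}, 054205 (2023).
\bibitem{laing23} C. R. Laing, ``Chimeras on a ring of oscillator populations,'' Chaos \textbf{33}, 013121 (2023).
\bibitem{floriach} P. Floriach, J. Garcia-Ojalvo, and P. Clusella, ``From chimeras to extensive chaos in networks of heterogeneous Kuramoto oscillator populations,'' Chaos \textbf{35}, 023115 (2025); arXiv:2407.20408.
\bibitem{ruelle82} D. Ruelle, ``Large volume limit of the distribution of characteristic exponents in turbulence,'' Commun. Math. Phys. \textbf{87}, 287 (1982).
\bibitem{firing} ``Symmetry breaking and high-dimensional chaos in sparse random networks of exact firing rate models,'' arXiv:2605.15872 (2026).
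\bibitem{bunimovich} L. A. Bunimovich and Ya. G. Sinai, ``Spacetime chaos in coupled map lattices,'' Nonlinearity \textbf{1}, 491 (1988).
\bibitem{mielke} A. Mielke and S. Zelik, ``Multi-pulse evolution and space-time chaos in dissipative systems,'' Mem. Amer. Math. Soc. \textbf{198}, no. 925 (2009).
\bibitem{turaev} D. Turaev and S. Zelik, ``Analytical proof of space-time chaos in Ginzburg-Landau equations,'' Discrete Contin. Dyn. Syst. \textbf{28}, 1713 (2010); arXiv:1002.3406.
\bibitem{mackay} R. S. MacKay and S. Aubry, ``Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators,'' Nonlinearity \textbf{7}, 1623 (1994).
\bibitem{sepulchre} J.-A. Sepulchre and R. S. MacKay, ``Localized oscillations in conservative or dissipative networks of weakly coupled autonomous oscillators,'' Nonlinearity \textbf{10}, 679 (1997).
\bibitem{pelinovsky} D. Pelinovsky and A. Sakovich, ``Multi-site breathers in Klein-Gordon lattices: stability, resonances and bifurcations,'' Nonlinearity \textbf{25}, 3423 (2012).
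\bibitem{watanabe} S. Watanabe and S. H. Strogatz, ``Constants of motion for superconducting Josephson arrays,'' Physica D \textbf{74}, 197 (1994).
\bibitem{vlasov} V. Vlasov, A. Pikovsky, and E. E. N. Macau, ``Star-type oscillatory networks with generic Kuramoto-type coupling: a model for `Japanese drums synchrony','' Chaos \textbf{25}, 123120 (2015).
\bibitem{lin} X.-B. Lin, ``Using Melnikov's method to solve Silnikov's problems,'' Proc. Roy. Soc. Edinburgh A \textbf{116}, 295 (1990).
\bibitem{katok} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995), Secs. 3.2 and 4.5.
\bibitem{ruelle78} D. Ruelle, ``An inequality for the entropy of differentiable maps,'' Bol. Soc. Brasil. Mat. \textbf{9}, 83 (1978).
\bibitem{hofstad} R. van der Hofstad, \emph{Random Graphs and Complex Networks}, Vol. 2 (Cambridge University Press, 2024), Chap. 2.
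\end{thebibliography}

\end{document}
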